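# Automata inclusion over arbitrary linear time and the ∀∃ monadic theory of order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that inclusion of automata on linear orderings is decidable over the real line, over all ordinals, and over all scattered orders. The same holds for validity of monadic second-order sentences with one alternation of unrestricted set quantifiers. Over all linear orders, we give an algorithm that decides exactly which instances of these problems are provable in ZFC. We also exhibit an instance that is independent of ZFC.

## 1. Introduction

Cristau [6] translated temporal logic over arbitrary linear time into the automata of Bruyère and Carton [3]. This reduces satisfiability to emptiness. Rabinovich [13] later proved that satisfiability is in PSPACE.

The other basic problem of verification is *inclusion*: is every word accepted by one automaton accepted by another? It is harder because these automata cannot be complemented, even over the ordinals [1, 15]. Its logical counterpart is the validity of *∀∃ sentences*
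$$\forall X_1\dots X_m\ \exists Y_1\dots Y_n\ \varphi ,$$
where the $X_i,Y_j$ range over arbitrary subsets of a linear order and $\varphi$ is first-order. Such sentences express, for example, refinement between temporal specifications with hidden propositions.

**Previous results.**

- Inclusion is decidable over countable scattered orders (Bruyère, Carton and Sénizergues [4]) and over all countable orders (Bedon, Bès, Carton and Rispal [1]).
- With a single block of set quantifiers, the theories of the real line and of all linear orders are decidable; see Burgess and Gurevich [5].
- The full monadic theories of the real line and of all linear orders are undecidable (Shelah [14], Gurevich and Shelah [9]). That of $\omega_2$ is consistently undecidable, relative to a weakly compact cardinal [8].
- The theory of the real line with quantifiers restricted to Borel sets is decidable (Manthe [12]). It differs from the unrestricted theory already on the ∀∃ sentence "every set or its complement contains a perfect set".
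- Braipson and Clara [2] state that automata on scattered orders are determined by certain words of size at most $\aleph_1$. Section 9 gives a counterexample to that statement, which we do not use.

To my knowledge, the problems below were open. An *instance* is an inclusion between two automata or a ∀∃ sentence.

**Theorem A.** It is decidable whether an instance holds over each of the following: the real line, all suborders of the real line, all ordinals, all scattered orders.

**Theorem B.** There is an algorithm that answers yes or no on every instance, with the following properties.

1. If it answers yes, the instance holds over all linear orders.
2. If it answers no and the principle Φ of Section 6 holds, the instance fails over some linear order.

The principle Φ can be forced over any model of ZFC. Hence, if ZFC is consistent, the algorithm decides whether ZFC proves that the instance holds over all linear orders.

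**Theorem C.** If ZFC is consistent, there is an explicit ∀∃ sentence whose validity over all linear orders is independent of ZFC. There is therefore an automaton whose universality is independent of ZFC. No algorithm can be proved in ZFC to decide inclusion over all linear orders.

The proofs use Büchi's transition profiles and the condensation method of Läuchli and Leonard [11] and Shelah [14]. The new step is to compute only the *minimal* sets of profiles of words. These are realized by colouring ordinals according to cofinality, by Bernstein partitions, and by a transfinite analogue of Bernstein partitions. We use standard facts about stationary sets and forcing from [10].

## 2. Reduction to universality

A *word* is a map from a linear order to a finite alphabet. A *cut* is a partition of the order into an initial and a final segment, either possibly empty. The cuts form a complete linear order. A *gap* is a cut, other than the first and last, that is adjacent to no position.

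An *automaton* has a finite state set $Q$, initial and final states, and transitions $p\xrightarrow{a}q$, $P\to q$ and $q\to P$, where $P\subseteq Q$. A *path* $\rho$ on a word assigns a state to each cut, subject to three conditions.

- The states on the two sides of a letter $a$ satisfy $p\xrightarrow{a}q$.
- If a cut $\gamma$ is not first and has no predecessor, then $P\to\rho(\gamma)$. Here $P$ is the *left limit set*: the states occurring arbitrarily close to $\gamma$ on its left.
- Symmetrically, if $\gamma$ is not last and has no successor, then $\rho(\gamma)\to P$ for the right limit set $P$.

A word is accepted if some path leads from an initial to a final state. An automaton is *universal* over a class of orders if it accepts all nonempty words over that class. The empty word can be checked separately.

We consider four classes: **All**, **Scat** (scattered orders), **Ord** (ordinals) and **Real** (orders embeddable in $\mathbb R$).

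**Lemma 1.** Over each of these classes, instances reduce effectively to universality. Instances over $\mathbb R$ reduce to universality over **Real**.

*Proof.* By Stavi's theorem [7], every first-order formula with one free variable is effectively equivalent, over all words, to a temporal formula with Until, Since and the Stavi connectives. Cristau [6] constructs an automaton that outputs the truth value of such a formula at every position. Keeping the transitions with output 1 gives an automaton for any first-order sentence. Projection gives one for $\exists\bar Y\varphi(\bar X,\bar Y)$. It is universal exactly when $\forall\bar X\exists\bar Y\varphi$ is valid.

For inclusion, let $\bar J$ be $J$ with a point inserted in each gap. The four classes are closed under this operation and under suborders. The pairs $(\bar J,J)$ are characterized by two conditions: $\bar J$ has no gap, and each point of $\bar J\setminus J$ is a two-sided limit of $J$.

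A path on a word over $J$ is coded by finitely many subsets of $\bar J$. They record the states before and after each position, at each gap, and at the two extreme cuts. Coding an accepting path is a first-order property. So $L(\mathcal A)\subseteq L(\mathcal B)$ is expressed by this ∀∃ sentence about $\bar J$:

> For every $J$ satisfying the second condition, every word on $J$ and every accepting path of $\mathcal A$ on it, either there is a gap or there is an accepting path of $\mathcal B$.

Over $\mathbb R$ take $J=\bar J$. A nonempty order in **Real** is isomorphic to $\mathbb R$ unless it is not dense, has an endpoint, or has a gap. Add these alternatives as disjuncts. ∎

## 3. Types and limits

Fix an automaton. The *profile* of a path is $(p,P,q)$, where $p$ and $q$ are its first and last states and $P$ is its *content*, the set of all its states. The *type* $t(w)$ is the set of profiles of paths on $w$. We write $t[\gamma,\gamma']$ for the type of the factor between two cuts.

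Let $\mathbb T$ be the power set of $\{(p,P,q):p,q\in P\subseteq Q\}$, with product
$$ss'=\{(p,P\cup P',r):(p,P,q)\in s,\ (q,P',r)\in s'\text{ for some }q\}.$$
This is a finite monoid whose unit $\mathbf 1$ is the type of the empty word. The product is monotone for inclusion, and $t(uv)=t(u)t(v)$.

For $e\in\mathbb T$ and $S\subseteq\mathbb T$, let $\tau(e,S)$ consist of the profiles $(p,P_0\cup P\cup\{q\},q)$ such that, for some state $r$:

- $(p,P_0,r)\in e$, $(r,P,r)\in e$ and $P\to q$;
- for each $s\in S$ there is $q_s$ with $P\to q_s$ and $(q_s,P,r)\in s$.

Let $\tau^*$ be the mirror image of $\tau$. Throughout, 0 counts as a non-limit ordinal.

**Lemma 2.** Let $(\gamma_\alpha)_{\alpha\le\delta}$ be a continuous strictly increasing sequence of cuts, with $\delta$ a limit.

(a) Suppose that, for $\alpha<\delta$, the type $t[\gamma_\alpha,\gamma_{\alpha+1}]$ equals $e$ when $\alpha$ is non-limit and lies in $S$ when $\alpha$ is a limit. Then $\tau(e,S)\subseteq t[\gamma_0,\gamma_\delta]$.

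(b) Let $\rho$ be a path from $\gamma_0$ to $\gamma_\delta$, with profile $\rho_{\alpha\beta}$ between $\gamma_\alpha$ and $\gamma_\beta$. Suppose that:

- $\rho_{\alpha\beta}\in e$ for all non-limit $\alpha<\beta<\delta$;
- $S=\emptyset$ or $\operatorname{cf}\delta>\omega$;
- for each $s\in S$, stationarily many limit $\alpha<\delta$ satisfy $\rho_{\alpha\beta}\in s$ for all non-limit $\beta\in(\alpha,\delta)$.

Then $\rho_{0\delta}\in\tau(e,S)$.

*Proof.* (a) Use a path with profile $(p,P_0,r)$ on the first block, $(r,P,r)$ on the other non-limit blocks, and $(q_s,P,r)$ on limit blocks of type $s$. At every limit index the left limit set is $P$, so these paths join to form a path.

(b) Let $P$ be the left limit set at $\gamma_\delta$. From some index on, all states before $\gamma_\delta$ lie in $P$. Choose a state $r$ occurring at unboundedly many non-limit indices. Two such indices, late enough and far enough apart, give $(p,P_0,r)\in e$ and $(r,P,r)\in e$.

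If $\operatorname{cf}\delta>\omega$, the indices with left limit set $P$ contain a club. Given $s\in S$, take a late $\alpha$ in this club and in the stationary set for $s$. Then $q_s=\rho(\gamma_\alpha)$ satisfies $P\to q_s$, and a sufficiently late $\beta$ with state $r$ gives $(q_s,P,r)\in s$. ∎

## 4. Dense products

A *continuum* is a nonempty dense Dedekind-complete order without endpoints. An *interval* is a set $(x,y)$ with $x<y$. A *tile* is a set $[x,y]$ with $x\le y$. A *$K$-continuum* is a continuum with a colouring $k$ by a finite set $K$, in which each colour is dense.

### Characters

A *left approach* to $z$ is a continuous strictly increasing sequence of limit length with supremum $z$. Its *limit terms* are those with limit index. Let $S^-(z)$ be the least set $S$ such that some left approach to $z$ has all its limit terms coloured in $S$.

This least set exists. It is empty if $z$ has countable left cofinality. Otherwise it is the set of colours occurring stationarily often on any left approach. By density, the non-limit terms of an approach can be moved so that they have any one prescribed colour.

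Define $S^+(z)$ symmetrically. The *character* of $z$ is $(S^-(z),k(z),S^+(z))$. A $K$-continuum is *uniform* if every character that occurs is dense.

Every finite colouring of a dense order has an interval in which all occurring colours are dense: take an interval with the fewest colours. In particular, every finitely coloured continuum has a uniform interval, once unused colours are discarded.

### Tilings and specifications

The *label* of a tile $[x,y]$ is the colour $k(x)$ if $x=y$, and the pair $(k(x),k(y))$ otherwise. A label $\theta$ has a left colour $\theta^-$ and a right colour $\theta^+$.

A *tiling* is a partition of an interval into tiles. The tiles, in their natural order, form a continuum. A *$\Theta$-tiling* has all its labels in $\Theta$, and each member of $\Theta$ occurs between any two tiles.

A *specification* $(K,\mathcal X,\mathcal T)$ consists of:

- a finite nonempty set $K$;
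- a set $\mathcal X\subseteq 2^K\times K\times2^K$, upward closed in the first and third coordinates;
- a family $\mathcal T$ of sets of labels.

A $K$-continuum *satisfies* it if all its characters lie in $\mathcal X$, and $\Theta\in\mathcal T$ whenever some interval has a $\Theta$-tiling. Let $\operatorname{spec}(D)$ be the least specification satisfied by $D$.

### Closure conditions

Let $g:K\to\mathbb T$ and $f:K^2\to\mathbb T$. Extend $g$ to pairs by $g_{(a,b)}=g_af(a,b)g_b$.

A *$\Theta$-family with content $P$* is a set of pairs $(\theta,(p,P',q))$ such that:

- each satisfies $(p,P',q)\in g_\theta$, $P\to p$ and $q\to P$;
- the labels $\theta$ that occur are exactly those of $\Theta$;
- the union of the sets $P'$ is $P$.

We say that $(g,f)$ is *closed* under $(K,\mathcal X,\mathcal T)$ if the following decidable conditions hold.

**(D1)** $f(a,b)g_bf(b,c)\subseteq f(a,c)$ for all $a,b,c\in K$.

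**(D2)** For all $o\in K$ and $(S,c,S')\in\mathcal X$,
$$\tau\big(f(o,o)g_o,\ \{g_df(d,o)g_o:d\in S\}\big)\subseteq f(o,c),$$
$$\tau^*\big(g_of(o,o),\ \{g_of(o,d)g_d:d\in S'\}\big)\subseteq f(c,o).$$

**(D3)** If $\Theta\in\mathcal T$, and $(\theta_1,(p_1,P_1,q_1))$ and $(\theta_2,(p_2,P_2,q_2))$ belong to a $\Theta$-family with content $P$, then $(q_1,P,p_2)\in f(\theta_1^+,\theta_2^-)$.

**Lemma 3.** Let $D$ be a $K$-continuum, and let $(w_z)_{z\in D}$ be words that are nonempty for densely many $z$. Put $w(x,y)=\prod_{x<z<y}w_z$.

(a) If always $t(w_z)=g_{k(z)}$ and $t(w(x,y))=f(k(x),k(y))$, then $(g,f)$ is closed under $\operatorname{spec}(D)$.

(b) If always $t(w_z)\subseteq g_{k(z)}$, and $(g,f)$ is closed under a specification satisfied by $D$, then always $t(w(x,y))\subseteq f(k(x),k(y))$.

*Proof.* By completeness and density, each non-extreme cut of $w(x,y)$ is a cut of exactly one $w_z$. To a left approach $(z_\alpha)$ we associate a continuous sequence of cuts: the last cut of $w_{z_\alpha}$ for non-limit $\alpha$, and its first cut for limit $\alpha$.

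(a) Condition (D1) follows from the density of the colours.

For (D2), take a point $z$ of colour $c$ with $S^-(z)\subseteq S$. Take a left approach to $z$ with non-limit terms coloured $o$ and limit terms coloured in $S$. Apply Lemma 2(a) to the associated cuts. The second inclusion is symmetric.

For (D3), take a $\Theta$-tiling. A dense subset of a dense order splits into any finite number of dense subsets. (Take a maximal disjoint family of intervals in each of which all subintervals contain the same number $\kappa$ of its points. In each, choose distinct representatives by a recursion of length $\kappa$.) We can therefore assign to each tile a member of the family with that tile's label, using every member densely often.

On the word of each tile, choose a path with the assigned profile. The limit sets just outside each tile are $P$, so these paths join. The part between two suitable tiles has profile $(q_1,P,p_2)$.

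(b) Fix a path $\rho$ on $w(x_0,y_0)$, and let $\rho(x,y)$ be its profile on $w(x,y)$. For $x\le y$ in $[x_0,y_0]$, put $x\sim y$ if
$$\rho(x',y')\in f(k(x'),k(y'))\quad\text{whenever }x\le x'<y'\le y.$$
By (D1), this defines an equivalence relation with convex classes.

The classes are tiles. Indeed, let $y$ be the supremum of the class of $x$, with $x<y$. Take a left approach $(z_\alpha)$ to $y$ inside $(x,y)$, with non-limit terms of one colour $o$. Lemma 2(b) and (D2) give $\rho(z_0,y)\in f(o,k(y))$. Then (D1) gives $\rho(x,y)\in f(k(x),k(y))$. This holds for every such $x$, so $y$ belongs to the class. Infima are symmetric.

Suppose there are two classes. The classes between them tile an interval. Mark each such tile by its label $\theta$ and by the profile of $\rho$ on its word, which lies in $g_\theta$. Pass to an interval of tiles in which every occurring mark is dense. There the limit sets just outside each tile equal the union $P$ of the contents. So the marks form a $\Theta$-family with content $P$, and $\Theta\in\mathcal T$.

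By (D3), $\rho(x,y)\in f(k(x),k(y))$ whenever $x$ ends one of these tiles and $y$ begins a later one. By (D1), all these tiles lie in one class, a contradiction. Hence $x_0\sim y_0$. ∎

### Realizable specifications

Let $\emptyset\ne K_0\subseteq K$. The *real specification* for $(K,K_0)$ allows all characters. Its family $\mathcal T$ consists of $K$ and all $\Theta\supseteq K_0$ that contain a pair. A *$K_0$-colouring* of $\mathbb R$ has every colour of $K$ dense, and only countably many points coloured outside $K_0$.

**Proposition 4.** (a) Some $K_0$-colouring satisfies the real specification.

(b) Every $K_0$-colouring has a $\Theta$-tiling for each $\Theta$ in the real specification.

*Proof.* (a) Take a Bernstein partition of $\mathbb R$ indexed by $K_0$, so that each part meets every perfect set. Recolour disjoint countable dense sets with the remaining colours. Each colour of $K_0$ still meets every uncountable Borel set.

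In any tiling only countably many tiles are nondegenerate, so the one-point tiles form an uncountable Borel set. Hence a $\Theta$-tiling has $\Theta\supseteq K_0$. If $\Theta$ contains no pair, then $\Theta=K$.

(b) For $\Theta=K$ use singletons. Otherwise fix an interval, and enumerate its points coloured outside $K_0$. We place finitely many disjoint tiles at each stage $n\ge1$.

First, if the $n$th point is uncovered, cover it by a tile labelled by a pair in $\Theta$. Then put tiles with all labels of $\Theta$ into every remaining interval, leaving intervals of length less than $1/n$.

The points never covered have colours in $K_0$. Make them one-point tiles. Given two tiles, take a third between them. For large $n$, the third lies in or next to a stage-$n$ interval that is between the first two. That interval receives every label. ∎

The counterpart for arbitrary continua is proved in Section 6.

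**Proposition 5.** There is a decidable property of specifications, called *admissibility*, such that:

(a) $\operatorname{spec}(D)$ is admissible for every uniform $D$;

(b) under Φ, every admissible specification is satisfied by some $K$-continuum.

## 5. The algorithm

For each of the four classes, compute the least $V\subseteq\mathbb T$ closed under the applicable rules below.

**(R1)** $V$ contains the types of letters and is closed under products and supersets.

**(R2)** Let $e\in V$, and let $s_0,\dots,s_{n-1}\in V$ be distinct, with $n\ge0$. Suppose that $ee\subseteq e$ and that, for all $i<n$,
$$s_ie\subseteq s_i,\qquad \tau(e,\{s_j:j<i\})\,s_i\subseteq e.$$
Then $\tau(e,\{s_j:j<n\})\in V$.

**(R2\*)** The mirror image of (R2).

**(R3)** Let $|K|\le3|\mathbb T|^3$, and let $\nu:K\to\{0,1,2\}$ be not identically zero. Suppose that $g_c=\mathbf 1$ if $\nu(c)=0$, that $g_c$ is the type of a letter if $\nu(c)=1$, and that $g_c\in V$ if $\nu(c)=2$. If $(g,f)$ is closed under a permitted specification on $K$, then all values of $f$ belong to $V$.

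| Class | Rules | Permitted specifications |
|---|---|---|
| **Ord** | R1, R2 | none |
| **Scat** | R1, R2, R2\* | none |
| **Real** | all, with $n=0$ in R2 and R2\* | the real specification for $K_0=\{c:\nu(c)\le1\}\neq\emptyset$ |
| **All** | all | the admissible ones |

There are finitely many rule instances, so $V$ is computable.

**Proposition 6.** If $s\in V$, then $t(w)\subseteq s$ for some nonempty word $w$ over the class. For **All** we assume Φ.

*Proof.* We use induction on the rules. Rule (R1) is clear.

For (R2), choose nonempty words with $t(u)\subseteq e$ and $t(v_i)\subseteq s_i$. Let $w=\prod_{\alpha<\omega_n}w_\alpha$, where $w_\alpha=u$ for non-limit $\alpha$ and $w_\alpha=v_i$ when $\operatorname{cf}\alpha=\omega_i$. We show by induction on $\beta\le\omega_n$ that, for non-limit $\alpha<\beta$,
$$t\Big(\prod_{\alpha\le\eta<\beta}w_\eta\Big)\subseteq
\begin{cases}e&\text{if $\beta$ is non-limit},\\ \tau(e,\{s_j:j<i\})&\text{if }\operatorname{cf}\beta=\omega_i.\end{cases}$$
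Successor steps use $ee\subseteq e$ or $\tau(e,\{s_j:j<i\})s_i\subseteq e$. Limit steps follow from Lemma 2(b), because $s_je\subseteq s_j$ and the ordinals of cofinality $\omega_j$ are stationary in $\beta$ for each $j<i$. Now take $\beta=\omega_n$. Rule (R2\*) is symmetric.

For (R3), take a continuum satisfying the specification, by Proposition 4(a) or 5(b). At each point of colour $c$ put a word with type contained in $g_c$. Use the empty word, a letter, or a nonempty word, according as $\nu(c)$ is 0, 1 or 2. Then apply Lemma 3(b).

In the case of **Real**, only countably many real points receive more than one letter, and each receives a word over **Real**. So the resulting order embeds in $\mathbb R$. ∎

**Proposition 7 (in ZFC).** Every nonempty word $w$ over the class has $t(w)\in V$.

*Proof.* We use Shelah's two Ramsey theorems [14, Theorems 1.1 and 1.3]. Suppose the increasing pairs of an order are mapped to a finite semigroup, so that the value at $(x,z)$ is the product of the values at $(x,y)$ and $(y,z)$. On a limit ordinal, the map is constant on the pairs from some unbounded set. On a dense order, it is constant on the pairs from some set dense in an interval.

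Call two cuts of $w$ equivalent if every nonempty factor between them has type in $V$. By (R1), this is an equivalence relation with convex classes, and consecutive cuts are equivalent.

*Each class contains its supremum and infimum.* Suppose that the supremum $\gamma$ of a class lies outside it. The first Ramsey theorem gives a well-ordered cofinal subset of the class, of regular order type, in which any two cuts enclose the same type $e$. Thus $ee=e$.

Close this set under suprema, and delete the immediate successor of each limit element. We obtain a continuous sequence $(\gamma_\alpha)_{\alpha\le\delta}$ ending at $\gamma$. Any two non-limit terms enclose type $e$. For limit $\alpha<\delta$, the type $s=t[\gamma_\alpha,\gamma_{\alpha+1}]$ satisfies $se=s$, because of the deletion.

List these types as $s_0,\dots,s_{n-1}$ in order of first occurrence. They and $e$ lie in $V$. If $s_i$ first occurs at $\alpha$, Lemma 2(a) gives
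$$\tau(e,\{s_j:j<i\})\,s_i\subseteq t[\gamma_0,\gamma_\alpha]\,t[\gamma_\alpha,\gamma_{\alpha+1}]=e.$$
So (R2) applies. By Lemma 2(a) and upward closure, $t[\gamma_0,\gamma]\in V$. Since $\gamma_0$ can be taken arbitrarily late, (R1) puts $\gamma$ in the class, a contradiction.

Infima are symmetric, and are automatically attained over **Ord**. Over **Real** we have $\delta=\omega$, so $n=0$.

*There is only one class.* Suppose otherwise. Between two classes there is a position, whose two cuts lie in a third class. So the classes other than the first and last form a continuum $D$. Let $w_z$ be the factor spanned by the class $z$. These factors are nonempty for densely many $z$. This is already impossible over **Ord** and **Scat**.

Apply the second Ramsey theorem to $(x,y)\mapsto t(w(x,y)w_y)$. After shrinking $D$, this map is constant on the pairs from a dense set $H$. For $x<z<y$ with $x,y\in H$, put
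$$\ell(z)=t(w(x,z)),\qquad r(z)=t(w(z,y)w_y).$$
These types do not depend on $x$ and $y$, as one sees by factoring at a point of $H$ closer to $z$. Moreover $t(w(z,z'))=r(z)\ell(z')$.

Colour $z$ by $(\ell(z),t(w_z),r(z),\min(|w_z|,2))$, and shrink $D$ to a uniform interval. The colours determine functions $\nu,g,f$ satisfying the hypothesis of Lemma 3(a). Hence $(g,f)$ is closed under $\operatorname{spec}(D)$. Over **All**, this specification is permitted by Proposition 5(a).

Over **Real**, embed the positions in $\mathbb R$. The classes of the cuts determined by rationals form a countable dense subset of $D$. This subset includes every class spanning two or more letters. So $D\cong\mathbb R$, and its colouring is a $K_0$-colouring. By Proposition 4(b), $(g,f)$ is closed under the real specification.

In both cases (R3) puts every $t(w(x,y))$ with $x,y\in D$ into $V$. By (R1), distinct classes in $D$ are then equivalent, a contradiction. ∎

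The algorithm answers "universal" if every member of $V$ contains a profile from an initial to a final state. Proposition 7 shows that a positive answer is correct, and Proposition 6 shows that a negative answer is correct.

Together with Lemma 1, this proves **Theorem A**, which does not use Proposition 5. Parts 1 and 2 of Theorem B follow once Proposition 5 is proved.

## 6. Arbitrary continua

### The principle Φ

For $1\le r<\omega$, let $T_r$ be the tree of sequences of length less than $\omega_r$ with entries in $\omega_r$. A *splitting* assigns to each $s\in T_r$ two incomparable extensions $s^0,s^1\in T_r$. A *play* is a sequence $(s_\alpha)$ with $s_{\alpha+1}\in\{s_\alpha^0,s_\alpha^1\}$ and with unions at limits.

> **Φ.** For every $r$ there is $F:T_r\to\omega$ with the following property. For every splitting, every $s\in T_r$, every $m<r$ and all $j_0,\dots,j_m\in\omega$, some play $(s_\alpha)_{\alpha\le\omega_m}$ starting at $s$ satisfies $F(s_\alpha)=j_i$ whenever $\operatorname{cf}\alpha=\omega_i$.

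For $m=0$ this is the property of a Bernstein partition.

### Admissibility

Fix a specification. Write $S\langle c\rangle S'$ if $(S,c,S')\in\mathcal X$. Write $S\langle(a,b)\rangle S'$ if both $(S,a,K)$ and $(K,b,S')$ lie in $\mathcal X$.

A *ladder* is a sequence of labels $\theta_0,\dots,\theta_m$ in which $\theta_0,\dots,\theta_{m-1}$ are distinct pairs and
$$\{\theta_j^-:j<i\}\ \langle\theta_i\rangle\ \{\theta_j^+:j<i\}\qquad\text{for all }i\le m.$$
Thus $m\le|K|^2$.

Let $\Theta$ be a nonempty set of labels, and let $A,B\subseteq K$. The triple $(\Theta,A,B)$ is *coherent* if:

- **(C1)** $A\langle\theta\rangle B$ for every $\theta\in\Theta$;
- **(C2)** for each $c\in A$, either $c$ is the left colour of a pair in $\Theta$, or $c\in\Theta$ and $B=K$;
- **(C3)** for each $c\in B$, either $c$ is the right colour of a pair in $\Theta$, or $c\in\Theta$ and $A=K$.

The specification is *admissible* if:

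- **(A1)** there are enumerations $(a_i)_{i<n}$ and $(b_i)_{i<n}$ of $K$ such that $(a_0,b_0),\dots,(a_{n-1},b_{n-1})$ is a ladder;
- **(A2)** for every coherent $(\Theta,A,B)$ with $\Theta\notin\mathcal T$, there is a ladder with no term in $\Theta$ and with last term outside $A\times B$.

These conditions are decidable.

### Proof of Proposition 5(a)

*Condition (A1).* Let $S\subsetneq K$. Take a point $z$ coloured outside $S$, and a left approach to it. Among its limit terms and $z$ itself, take the first point $z'$ coloured outside $S$. Then $S^-(z')\subseteq S$. Starting from $S=\emptyset$ and adding one colour at a time, we obtain the $a_i$. The $b_i$ are obtained symmetrically.

*Condition (A2).* Let $(\Theta,A,B)$ be coherent, and suppose there is no ladder as in (A2). We construct a $\Theta$-tiling.

Call a tile $[x,y]$ *good* if its label is in $\Theta$, $S^-(x)\subseteq A$ and $S^+(y)\subseteq B$. Call an interval $(x,y)$ *ready* if $S^+(x)\subseteq B$ and $S^-(y)\subseteq A$. By (C1) and uniformity, every interval contains good tiles with every label of $\Theta$. The interval between two good tiles is ready. Conditions (C1) and (C2) also give:

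> $(*)$ If $k(x)\in A$ and $x<y$, there is a tile $[x,x']$ with label in $\Theta$, $x'<y$ and $S^+(x')\subseteq B$.

In the first case of (C2), take for $x'$ the right end of a suitable good tile. In the second case take $x'=x$. The mirror statement holds by (C3).

We *refine* a ready interval $(x,y)$ as follows. Fix a point in it. To the right of this point, choose a left approach $(z_\alpha)$ to $y$ whose limit terms are coloured in $A$.

- For non-limit $\alpha$, place a good tile in $(z_\alpha,z_{\alpha+1})$, cycling through the labels of $\Theta$.
- For limit $\alpha$, use $(*)$ to place a tile starting at $z_\alpha$ and ending before $z_{\alpha+1}$. It is good because $S^-(z_\alpha)\subseteq A$.

Do the symmetric thing towards $x$. This partitions $(x,y)$ into tiles and ready intervals whose closures lie inside $(x,y)$. Every label of $\Theta$ occurs arbitrarily close to $x$ and to $y$.

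Start with one ready interval, and iterate transfinitely. At successor stages, refine all remaining intervals. At a limit stage, an uncovered point lies in a strictly nested sequence of intervals, whose intersection is a tile $[x,y]$. There are three cases.

1. If its label is in $\Theta$, keep it as a tile.
2. If its label is in $(A\times B)\setminus\Theta$, use $(*)$ and its mirror image to place disjoint tiles $[x,x']$ and $[y',y]$. The ready interval $(x',y')$ remains.
3. Its label is in neither $\Theta$ nor $A\times B$.

Case 3 cannot occur. If it did, list the labels of the intersections at limit stages along this nested sequence, in order of first occurrence and ending with the present one. None is in $\Theta$, and all but the last are in $A\times B$. The left end of each intersection has an approach whose limit terms are the left ends of the earlier intersections. The same holds on the right. So the list is a ladder of the excluded kind.

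The nesting is strict, so every point is covered before stage $|D|^+$. The right end of each tile is either the left end of a refined interval or a limit from the right of ends of refined intervals. Hence every label occurs between any two tiles. We have a $\Theta$-tiling, so $\Theta\in\mathcal T$. ∎

### Proof of Proposition 5(b)

**Construction.** Let $n=|K|$, $N=n^2+1$ and $\mu=\omega_{N+n}$. Take $a_i,b_i$ from (A1).

Let $Z=\{\pm\alpha:\alpha<\omega_n\}$, ordered as a reversed copy of $\omega_n$ and a copy of $\omega_n$ joined at 0. When $\operatorname{cf}\alpha=\omega_i$, colour $\alpha$ by $a_i$ and $-\alpha$ by $b_i$. Colour the other points $a_0$. A *slot* is a pair of consecutive points of $Z$. Identify the set of slots with a subset of $\mu$.

Take $F:T_{N+n}\to\omega$ from Φ. By composing with a surjection, regard its values as labels.

We build a tree of sequences $s$ of slots, of length $|s|\le\mu$. A sequence is a node if none of its proper initial segments is a leaf. Each node has a *block* of points.

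- If $|s|$ is non-limit, its block is the set $I_s$ described below.
- If $|s|$ is a limit, $s$ receives a label $\theta(s)$. If this is a colour, then $s$ is a leaf and its block is one point of that colour. If it is $(a,b)$, the block consists of a point coloured $a$, then $I_s$, then a point coloured $b$.
- For a non-leaf $s$, the set $I_s$ is a fresh copy of $Z$ with the block of $s^\frown v$ inserted in each slot $v$.

Let $M=I_\emptyset$ be the set of all points created, with the resulting lexicographic order.

Labels are assigned by recursion. For $s$ of limit length, let $S^\pm(s)$ be empty if $\operatorname{cf}|s|=\omega$. Otherwise let it be the set of colours equal to $\theta(s{\restriction}\eta)^\pm$ for stationarily many $\eta<|s|$. Call $\theta$ *legal* at $s$ if $S^-(s)\langle\theta\rangle S^+(s)$.

- If $\operatorname{cf}|s|<\omega_N$, use $F(s)$ if it is legal, and $(a_0,b_0)$ otherwise.
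- If $\operatorname{cf}|s|=\omega_{N+i}$ with $i<n$, use $(a_i,b_i)$.
- If $|s|=\mu$, use the colour $a_0$.

By (A1), the assigned label is always legal. For the last two cases, note that each smaller infinite cofinality occurs stationarily often below $|s|$.

**$M$ is a $K$-continuum.** Suppose a gap splits $I_s$. Since $Z$ is Dedekind-complete, the gap splits some $I_{s^\frown v}$. Suppose next that a gap splits $I_t$ for every proper initial segment $t$ of a limit node $s$. The intersection of these sets is the block of $s$, which has a first and a last point. So $s$ is not a leaf, and the gap splits $I_s$. A gap would therefore produce a non-leaf of length $\mu$, which is impossible.

Let $x<y$, and consider the longest node whose block contains both. Since $Z$ has no endpoints and has a slot between any two points, $(x,y)$ contains some $I_t$. Hence $M$ is dense and every colour is dense.

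We also need the following fact.

> $(**)$ Every interval $(x,y)$ is a sum, indexed by a scattered order, of points and sets $I_t$.

To see this, start from the same node. Its copy of $Z$ contributes a segment of points and filled slots. The nodes on the way down to $x$ contribute a reverse well-ordered sum of such segments and single points. The nodes on the way down to $y$ contribute a well-ordered sum of the same kind.

**Characters.** Call a point *right-full* if it is the left endpoint of some $I_s$. Such a point has $S^+=K$. Define *left-full* symmetrically. Every point $z$ falls into one of three cases.

- It is left-full. Then $S^-(z)=K$.
- It is a positive point of cofinality $\omega_i$ in a copy of $Z$. Then $S^-(z)=\{a_j:j<i\}$.
- It is the first point of the block of a limit node $s$. Then $S^-(z)=S^-(s)$.

In the first two cases, $z$ is approached by positive points of a copy of $Z$. In the third, it is approached by the left endpoints of the sets $I_{s\restriction\eta}$. So every point has a left approach consisting of right-full points. The symmetric statements also hold. By (A1) and legality, all characters lie in $\mathcal X$.

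**Tilings.** Suppose that an interval has a $\Theta$-tiling with $\Theta\notin\mathcal T$. From now on, "tile" means a member of this tiling. Let $A$ be the set of colours of right-full left ends of tiles. Let $B$ be the set of colours of left-full right ends of tiles.

Let $[x,y]$ be a tile. The left ends of tiles are cofinal below $x$ and closed under suprema. If $x$ has uncountable left cofinality, they therefore meet a right-full approach to $x$ in a club. So in all cases $S^-(x)\subseteq A$, and symmetrically $S^+(y)\subseteq B$. This gives (C1).

If a one-point tile $x$ is right-full, then $K=S^+(x)\subseteq B$. This gives (C2), and (C3) is symmetric. Let $\theta_0,\dots,\theta_m$ be a ladder given by (A2).

Call a non-leaf $s$ *live* if $I_s$ lies in the tiled interval but not within one tile. Between any two tiles lies $I_s$ for some live $s$. Otherwise, by $(**)$, a dense order of tiles would be a monotone image of a scattered order.

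For live $s$, choose three tiles inside $I_s$. Choose live $s^0$ with $I_{s^0}$ between the first two, and live $s^1$ with $I_{s^1}$ between the last two. These nodes are incomparable extensions of $s$. Extend this assignment arbitrarily to a splitting of $T_{N+n}$. By Φ, there is a play $(s_\alpha)_{\alpha\le\omega_m}$ from a live node such that $F(s_\alpha)=\theta_i$ whenever $\operatorname{cf}\alpha=\omega_i$.

We show by induction that $s_\alpha$ is live, and that $\theta(s_\alpha)=\theta_i\in A\times B$ when $\operatorname{cf}\alpha=\omega_i$. Successor steps are immediate.

Let $\operatorname{cf}\alpha=\omega_i$. The lengths of the earlier positions form a club in $|s_\alpha|$, so $S^\pm(s_\alpha)=\{\theta_j^\pm:j<i\}$. Thus $\theta_i$ is legal. Since $i<N$, we get $\theta(s_\alpha)=\theta_i$.

Let $[x,y]$ be the block of $s_\alpha$. Each step of the play left a whole tile on each side. So $x$ is the left end of a tile and $y$ is the right end of a tile. As $\theta_i\notin\Theta$, these tiles differ. Hence $x<y$ and $s_\alpha$ is live. Moreover $x$ is right-full and $y$ is left-full, so $\theta_i\in A\times B$.

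At $\alpha=\omega_m$ this contradicts the choice of the ladder. ∎

## 7. Forcing Φ

First add Cohen reals so that $2^{\aleph_0}>\aleph_\omega$. Then force with the partial functions of size at most $\aleph_\omega$ from the disjoint union of the $T_r$ to $\omega$. This forcing adds no sequences of ordinals of length at most $\aleph_\omega$. So the $\omega_r$ and the $T_r$ are unchanged. We show that the generic function $F$ witnesses Φ.

Fix $r,s,m,j_0,\dots,j_m$, a name for a splitting, and a condition. We build a decreasing sequence of conditions and a play, $\omega$ moves at a time.

Given $s_\alpha$, extend the current condition to a condition $q$ that decides the splitting on the countable binary tree generated from $s_\alpha$. The unions along the branches of this tree are $2^{\aleph_0}$ pairwise incomparable nodes. Each element of $\operatorname{dom}q$ extends at most one of them. So one of them has no extension, proper or otherwise, in $\operatorname{dom}q$. Follow that branch, call its union $s_{\alpha+\omega}$, and extend $q$ by $F(s_{\alpha+\omega})=j_0$.

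When $\alpha$ is a limit of limit ordinals, take the unions of the conditions and of the positions. The node $s_\alpha$ properly extends all the nodes $s_{\beta+\omega}$ chosen earlier, so it is in the domain of no earlier condition. Set $F(s_\alpha)=j_i$, where $\operatorname{cf}\alpha=\omega_i$.

At stage $\omega_m$ we have a condition forcing the required play to exist. By density, Φ holds in the extension.

We can now finish **Theorem B**. ZFC verifies each terminating computation. So if the algorithm answers yes, ZFC proves the instance. If it answers no, ZFC + Φ refutes the instance, and ZFC + Φ is consistent if ZFC is. ∎

## 8. An independent instance

Let $L=\{a_0,a_1,a_2\}$ and $R=\{b_0,b_1\}$. Consider the following statement.

> **Ψ.** Some continuum can be coloured by $L\cup R$ so that:
>
> (i) points of countable left cofinality are coloured in $L$, and points of countable right cofinality are coloured in $R$;
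>
> (ii) every tiling whose labels lie in $L\times R$ uses all six labels.

The negation of Ψ is the validity of a ∀∃ sentence over all linear orders. The sentence says that, for every colouring, the order is not a continuum or (i) or (ii) fails. Each failure has a witness that can be checked in first-order logic.

- A gap is witnessed by an initial segment.
- In a continuum, countable left cofinality of $x$ is witnessed by a set below $x$ with a least element, with supremum $x$, and with no other accumulation point.
- A tiling is witnessed by its sets of left and right ends.

**Lemma 8.** Φ implies Ψ.

*Proof.* Let $\mathcal X$ consist of the $(S,c,S')$ such that $S=\emptyset$ implies $c\in L$ and $S'=\emptyset$ implies $c\in R$. Let $\mathcal T$ contain all sets of labels except the proper subsets of $L\times R$.

Any two enumerations starting in $L$ and in $R$ respectively satisfy (A1). For (A2), use the ladder consisting of a pair in $(L\times R)\setminus\Theta$ followed by any single colour.

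By Proposition 5(b), some continuum satisfies this specification. It satisfies (i). A tiling violating (ii) would restrict to a $\Theta$-tiling with $\Theta\subsetneq L\times R$, so (ii) holds too. ∎

For the other direction, let $T=\mathbb Z^{<\omega_1}$. Let $h:T\to T$ satisfy $h(s)\supseteq s$ for all $s$. An *$h$-play* is a sequence $(s_\alpha)_{\alpha<\omega_1}$ with unions at limits, in which $s_{\alpha+1}=h(s_\alpha)^\frown n_\alpha$ for some $n_\alpha\in\mathbb Z$. Put $\theta_0=(a_0,b_0)$ and $\theta_1=(a_1,b_0)$.

**Lemma 9.** If Ψ holds, there is a map $E$ from the limit nodes of $T$ to $L\times R$ with the following property. For every such $h$, every $s\in T$ and each $i<2$, some $h$-play from $s$ has $E(s_\alpha)=\theta_i$ at all limits $\alpha$.

*Proof.* Fix a witness to Ψ. Call an interval *short* if it has countable cofinality and coinitiality. Call a tile *short* if its left end has countable left cofinality and its right end has countable right cofinality. By (i), short tiles have labels in $L\times R$.

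An $\omega$-sequence of intervals shrinking strictly at both ends intersects in a short tile. So every interval contains short tiles. The interval between two short tiles is short.

A short interval splits into an alternating $\mathbb Z$-sequence of short tiles and short intervals. Repeating this $\omega$ times and taking intersections tiles it by short tiles. By (ii), every interval therefore contains short tiles labelled $(a_2,b_1)$. Between two of these lies a short interval with left endpoint coloured $b_1$ and right endpoint coloured $a_2$. Call such an interval *special*.

Choose nondegenerate tiles $C_s$ and special intervals $I_s$, for $s\in T$, as follows.

- $C_\emptyset$ is arbitrary.
- The closure of $I_s$ lies in the interior of $C_s$.
- The $C_{s^\frown n}$ are disjoint tiles in $I_s$. They increase with $n\in\mathbb Z$ and converge to the two ends of $I_s$.
- For a limit node $s$, $C_s=\bigcap_{t\subsetneq s}C_t$. This is a short tile, and $E(s)$ is its label.

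Suppose the conclusion fails for $h,s,i$. We tile $I_{h(s)}$ by following all partial $h$-plays from $s$.

At a position $t$, split $I_{h(t)}$ into the intervals $I_{h(t')}$, where $t'=h(t)^\frown n$, and the tiles between consecutive ones. These tiles have label $(a_2,b_1)$.

At a limit position $t$, the nested intervals intersect in $C_t$. If $E(t)\ne\theta_i$, keep $C_t$ as a tile and stop there. Otherwise keep the two components of $C_t\setminus I_{h(t)}$ as tiles, and continue in $I_{h(t)}$. The two components have labels $(a_i,b_1)$ and $(a_2,b_0)$.

A point never covered would determine an $h$-play of the required kind. So we obtain a tiling with labels in $L\times R$ that omits $\theta_i$. This contradicts (ii). ∎

**Lemma 10.** The negation of Ψ can be forced.

*Proof.* First force the continuum hypothesis, so that $|T|=\aleph_1$. Let $\mathbb P$ consist of the countable partial functions $h:T\to T$ with $h(s)\supseteq s$. Force with the countable-support product of $\omega_2$ copies of $\mathbb P$. This product is countably closed and has the $\omega_2$-chain condition. In particular $T$ is unchanged.

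Suppose that Ψ holds in the extension, and take $E$ from Lemma 9. By the chain condition, $E$ belongs to the intermediate model $W$ generated by the coordinates below some $\xi<\omega_2$. Work in $W$ with the remaining product, which is still countably closed. Let $h$ be the generic function at coordinate $\xi$. Some condition $p$ forces the conclusion of Lemma 9 for $E$ and $h$.

*Claim.* Suppose $q$ forces that $(\dot s_\alpha)$ is an $h$-play, and let $\beta<\omega_1$. Then there are $q'\le q$, $\delta>\beta$ and $t\in T$ such that $q'$ forces $\dot s_\delta=t$ and $t\notin\operatorname{dom}q'(\xi)$.

To prove this, repeat the following step $\omega$ times. Choose an index above $\beta$, above the earlier indices, and above the lengths of all nodes in the current domain at coordinate $\xi$. Then extend the condition to decide the position with that index. Let $q'$ be the union of the conditions, $\delta$ the supremum of the indices, and $t$ the union of the positions. Then $|t|\ge\delta$, whereas every node in $\operatorname{dom}q'(\xi)$ has length below $\delta$. This proves the claim.

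We now interleave two plays. Take a name for a play from the root that $p$ forces to have all limit labels $\theta_0$. The claim gives $q_0\le p$ and a position $t_0$. Next take a name for a play from $t_0$ that $p$ forces to have all limit labels $\theta_1$. The claim, applied again to $p$, gives $q_1\le p$ and a position $t_1\supsetneq t_0$.

Suppose $q_j,t_j,t_{j+1}$ are defined. Since $t_j\notin\operatorname{dom}q_j(\xi)$, we can extend $q_j$ by $h(t_j)=t_{j+1}$. Apply the claim to this extension and to play number $j\bmod2$, beyond the index of $t_j$. This gives $q_{j+2}\le q_j$ and $t_{j+2}\supsetneq t_{j+1}$.

Let $t=\bigcup_jt_j$. A lower bound of the even conditions forces $t$ to be a limit position of the first play. Since $E\in W$, it follows that $E(t)=\theta_0$. The odd conditions likewise give $E(t)=\theta_1$, a contradiction. ∎

So Ψ holds in one forcing extension and fails in another. Lemma 1 turns the sentence into an automaton that is universal exactly when Ψ fails. Forcing does not change the output of an algorithm, so no algorithm is correct in both extensions. This proves **Theorem C**. ∎

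## 9. Concluding remarks

**Words of size $\aleph_1$ do not suffice.** Consider the words over $\{a,b\}$ with at least one of the following properties:

1. the underlying order is not a limit ordinal;
2. some $b$ occurs at a position of cofinality at most $\omega$;
3. the positions of $a$ contain a closed unbounded set.

This language is definable in existential monadic logic, so an automaton accepts it, by the proof of Lemma 1. It contains every word of size at most $\aleph_1$, because every limit ordinal below $\omega_2$ has a club of points of cofinality at most $\omega$. It omits the word of length $\omega_2$ that has $b$ exactly at the points of cofinality $\omega_1$.

This language and the full language therefore agree on all words built by concatenation and by powers $\pm\omega$ and $\pm\omega_1$, but differ on a scattered word. This contradicts the characterization stated in [2]. It also shows why rule (R2) needs cofinalities beyond $\omega_1$.

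**What remains open.** We have not determined the exact complexity of these problems, or whether three blocks of set quantifiers are decidable over $\mathbb R$. Theorem C excludes a provably correct algorithm for all linear orders. It leaves open whether the set of true inclusions is non-recursive in some model of ZFC.
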